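\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{tm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{fact}[dfn]{Fact}
\newtheorem*{clm}{Claim}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Nn}{\mathcal N}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\sats}{\models}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\ZF}{\mathrm{ZF}}
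\newcommand{\AD}{\mathrm{AD}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\Rf}{\mathrm{Ref}}

\begin{document}
\title{A simpler proof of the mouse set theorem\\
for gaps of countable cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Work in $\ZF+\AD+V=L(\RR)$. Let $[\beta,\beta]$ be an $\Ss$-gap of countable
cofinality which does not immediately follow a strong gap. Schlutzenberg
showed that for every $n\geq1$, $\OD_{\beta n}$ equals $\OD^\RR_{\beta n}$
and is the set of reals of a mouse. We give a simpler proof.

We consider the level of the mouse order at which a given real of
$\OD_{\beta n}$ first appears. An argument in infinitary propositional logic
shows that its iterates never reach a ladder with $n-2$ Woodin cardinals.
Comparison then defines that level at the required complexity. No background
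construction is used.
\end{abstract}

\tableofcontents

\section{Introduction}
We work in $\ZF+\AD+V=L(\RR)$, where $\DC$ is available by
\cite{kechris}.\footnote{Under $\ZF+\AD^{L(\RR)}$, pass to $L(\RR)$. This does
not change the sets of reals in question. Iterability is always meant in
$L(\RR)$, which is the setting announced in the abstract of \cite{ladder}.}
Our notation follows \cite{ladder}. Thus $\Ss_{\om\alpha}(\RR)=\Jj_\alpha(\RR)$,
$\Ss$-gaps are the $\Sigma_1$ gaps in this indexing, and formulas may use a
constant for $\RR$. Put $\Sigma^\RR_1=\Sigma_1$,
$\Pi^\RR_n=\neg\Sigma^\RR_n$ and $\Sigma^\RR_{n+1}=\exists^\RR\Pi^\RR_n$.
A real $y\sub\om$ belongs to $\OD_{\beta n}$ iff there are a $\Sigma_n$
formula $\sigma$ and $\xi<\om_1$ such that
\begin{equation}\label{eqn:y}
 z=y\iff\Ss_\beta(\RR)\sats\sigma(z,w)
\end{equation}
for every real $z$ and every code $w\in\WO_\xi$ of $\xi$. Requiring $\sigma$
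to be $\Sigma^\RR_n$ defines $\OD^\RR_{\beta n}\sub\OD_{\beta n}$.

Rudominer \cite{mouse_sets} conjectured that $\OD^\RR_{\beta n}$ is the set of
reals of a mouse at projective-like gaps which do not immediately follow a
strong gap, and asked whether it equals $\OD_{\beta n}$. His work on ladder
mice, together with a stationary tower argument of Woodin, settled the case
$(\beta,n)=(\om,2)$; see \cite{rudo_ladder}. Schlutzenberg then settled all
cases of countable cofinality. With him, call a limit ordinal $\beta$
\emph{$\om$-standard} iff $[\beta,\beta]$ is an $\Ss$-gap, $\beta$ has
cofinality $\om$, and $\beta\neq\gamma+\om$ whenever $\gamma$ ends a strong
$\Ss$-gap. We will reprove his result \cite[Theorem 1.1]{ladder}:

\begin{tm}[Schlutzenberg]\label{tm:main}
Let $\beta$ be $\om$-standard and $1\leq n<\om$. Then:
\begin{enumerate}[label=--]
\item $\OD_{\beta n}=\OD^\RR_{\beta n}$, and
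\item this set is $\RR\cap M$ for some $\om$-small, $(0,\om_1+1)$-iterable
premouse $M$.
\end{enumerate}
\end{tm}

Besides general inner model theory we use two earlier results, both about
$\Sigma_1$ definability. They are also taken as known in \cite{ladder}. The
first is Woodin's theorem \cite[Theorem 1.5]{twms}, which is the case $n=1$.
See \cite[\S1.3]{gaps} for the translation into the present notation, and for
the easy inclusion $\OD_{\beta n}\sub\OD_{\beta+\om,1}$.

\begin{fact}\label{fact:woodin}
If $\beta$ is $\om$-standard then $\OD_{\beta1}$ is the set of reals of an
$\om$-small, $(0,\om_1+1)$-iterable premouse.
\end{fact}

The second is the existence of the mouse witnesses of the core model induction.
See \cite[\S2]{gaps} and \cite[\S1]{pfa}; it is recalled at the start of
\cite[\S2.1]{ladder}. Call a premouse over $a$ \emph{projecting} iff it is
sound and projects to $a$.

\begin{fact}\label{fact:witness}
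There is a recursive map $\varphi\mapsto\varphi^*$, from $\Sigma_1$ formulas to
sentences about premice over a real, with the following property. Call a
$z$-premouse satisfying $\ZF^-+\varphi^*$ a \emph{$\varphi(z)$-prewitness}.
For $\om$-standard $\beta$ and $z\in\RR$, the following are equivalent:
\begin{enumerate}
\item $\Ss_\beta(\RR)\sats\varphi(z)$;
\item some $\varphi(z)$-prewitness has an $\om_1$-iteration strategy in
$\Ss_\beta(\RR)$;
\item some $\varphi(z)$-prewitness is a proper segment of a projecting
$z$-premouse which has an $\om_1$-iteration strategy in $\Ss_\beta(\RR)$.
\end{enumerate}
\end{fact}
\noindent(For (c), take $\Jj(W)$, where $W$ is a minimal, pointwise definable
prewitness as in (b).)

Our proof is a dichotomy. Roughly, an \emph{$m$-ladder} is a mouse with $m$
Woodin cardinals in which the Q-structures at cardinals have strategies
unbounded in $\Ss_\beta(\RR)$. We show:
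\begin{enumerate}[label=(\Roman*)]
\item Every $m$-ladder contains every real of $\OD_{\beta,m+2}$.
\item If $N$ is a projecting mouse and no segment of an iterate of $N$ is an
$m$-ladder, then $\RR\cap\Jj(N)\sub\OD^\RR_{\beta,m+2}$.
\end{enumerate}
Given $y\in\OD_{\beta,m+2}$, take the mouse $N$ with $y\in\Jj(N)\setminus N$.
By (I), it satisfies the hypothesis of (II), and the theorem follows.

The proof in \cite{ladder}, which is the only one I know at this generality,
starts from a ladder mouse over a real coding a sequence cofinal in $\beta$.
It removes that real by a Q-local local $K^c$-construction for $n=2$, and by a
Q-local $L[\mathbb E]$-construction for $n>2$, and controls the resulting model
by lifting its iterations to the background. For $n=2$ it then distinguishes
three cases, according to where cofinal reals appear. The present proof needs
neither construction, nor the existence of that ladder mouse, nor the case
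distinction. The closed game and the nested trees of partial ladders used there
are replaced by a recursion with one clause (Definition \ref{dfn:ref}).

Several ideas are inherited. Ladders, and the comparison behind (II), go back
to Rudominer \cite{mouse_sets,rudo_ladder}. The iterability conditions are
versions of those in \cite{pwim,mouse_sets,ladder}. The central idea of Lemma
\ref{lem:core}, to reflect refutations by condensation and justify them by an
iteration which would otherwise drop infinitely often, is Schlutzenberg's
\cite{ladder}, as is the use there of the extender algebra at each rung. We
combine it with the classical model existence argument of infinitary logic
(see \cite{barwise}). Gaining a real quantifier from each Woodin cardinal is
Woodin's method. The further results of \cite{ladder}, on anti-correctness and
admissible gaps, are not treated here.

\section{Gaps of countable cofinality}

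\subsection{Background on mice}

This subsection fixes terminology and lists the standard facts we use; see
\cite{outline} and, for generic extensions, \cite[\S1]{sile}.

Premice are countable, $\om$-small and Mitchell--Steel indexed, and are built
over a real or a transitive self-wellordered set $a$. Their cardinals are taken
to lie above $a$, and Woodinness is to be witnessed by extenders on the
sequence. A \emph{strategy} is an $\om_1$-strategy for normal trees, identified
with the set of reals coding its elements. By $\AD$ it extends to an
$(\om_1+1)$-strategy.

A \emph{mouse} is a premouse equipped with a winning strategy for countable
stacks of normal trees, where each round may begin by passing to an initial
segment or a lower degree. A projecting premouse has at most one strategy, and
if it has one then it can be so equipped \cite{stacks}. A \emph{descendant} of
a mouse $P$ is an initial segment of an iterate of $P$, made into a mouse by
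the tail strategy. It is \emph{proper} iff a drop in model occurs on the way to
it, where passing to a proper segment counts as a drop.

\begin{fact}\label{fact:mice}
Let $P$ be a mouse.
\begin{enumerate}
\item\label{it:wf} There is no infinite sequence $P=P_0,P_1,\ldots$ in which
each $P_{j+1}$ is a proper descendant of $P_j$.
\item\label{it:agree} If $P'$ is a descendant of $P$ then $\RR\cap P'\sub P$,
and each projecting $R\pins P'$ satisfies $R\pins P$.
\item\label{it:refl} If $\kappa$ is a cardinal of $P$ then
$P|\kappa\preccurlyeq_1P$, ignoring any top extender of $P$.
\item\label{it:cond} If $R\pins P$, $\pi:\bar R\to R$ is elementary, and
$\mathrm{cr}(\pi)=\rho_\om^{\bar R}$ is a cardinal of $R$, then $\bar R\pins R$.
\end{enumerate}
\end{fact}
\noindent The last two parts are consequences of condensation.

An \emph{$\infty$-formula} is built from the atoms ``$k\in u$'', for $k<\om$,
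by negation and set-sized disjunction. It describes a property of a real $u$,
which may code a tuple of reals. We say that $\chi$ \emph{implies} $\chi'$ iff
every real satisfying $\chi$ satisfies $\chi'$. By $\Sigma^1_1$ absoluteness,
this relation is uniformly definable over premice satisfying $\ZF^-$: evaluate
it after collapsing $\chi,\chi'$.

Let $\delta$ be Woodin in $Q$ and $\eta<\delta$. Write $\Ax^Q_{\delta\eta}$ for
the conjunction of the extender algebra axioms induced by the extenders of
$Q|\delta$ with critical point $>\eta$. A real satisfying this
$\infty$-formula is generic over $Q$ for the corresponding extender algebra;
we call it \emph{generic at $\delta$}.

Let $\delta<\OR^P$ be a strong cutpoint of $P$. By $\om$-smallness, every Woodin
cardinal of $P$ is one. We use three reorganizations of $P$:
\begin{enumerate}[label=--]
\item $P/\delta$ is $P$, regarded as a premouse over $P|\delta$.
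\item If $\delta$ is Woodin in $P$ and $u$ is generic at $\delta$, then $P[u]$
is a premouse over $(P|\delta,u)$.
\item If $g\sub\CC_\delta=\mathrm{Col}(\om,P|\delta)$ is $P$-generic, then
$P[g]$ is a premouse over the real $z_g$ coding $(P|\delta,g)$. It is equally a
premouse over any real arithmetically equivalent to $z_g$.
\end{enumerate}
In each case the segments, cardinals, Woodin cardinals, fine structure and
iteration trees above $\delta$ correspond to those of $P$. If $u$ is generic at
$\delta$, then $g$ can be chosen with $u$ arithmetic in $z_g$, because
$\CC_\delta$ projects onto the extender algebra by a map definable over
$P|\delta$.

\begin{dfn}
A \emph{rung} is a pair $(Q,\delta)$ such that $\delta<\OR^Q$ is Woodin in $Q$
and $Q/\delta$ is projecting. It is a rung \emph{of $P$} iff also $Q\pins P$
and $\delta$ is a cardinal of $P$.
\end{dfn}

\begin{fact}[Genericity iterations]\label{fact:gen}
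Let $P$ be a mouse and $Q\ins P$. Let $\delta$ be a cardinal of $P$ which is
Woodin in $Q$, and let $\eta<\delta$ and $u\in\RR$. There is a countable
non-dropping iteration $i:P\to P'$, based on $P|\delta$ and above $\eta$, such
that $u\sats i(\Ax^Q_{\delta\eta})$.

If $(P,\delta)$ is a rung, and we use the degree $k$ with
$\rho_{k+1}^P\leq\delta<\rho_k^P$, then $(P',i(\delta))$ is a rung.
\end{fact}

Let $H$ be a premouse of height $\delta$ with no largest cardinal. A
\emph{Q-structure} for $H$ is a $\delta$-sound premouse $Q$ such that $H\ins Q$,
either $Q=H$ or $\delta$ is Woodin in $Q$, and $Q$ projects strictly below
$\delta$ or defines a failure of the Woodinness of $\delta$. It is
\emph{trivial} iff $Q=H$. Otherwise $(Q,\delta)$ is a rung.

\begin{fact}\label{fact:Q}
\leavevmode
\begin{enumerate}
\item\label{it:comp} A comparison of two projecting $a$-premice cannot last
$\om_1$ steps. If it terminates with wellfounded models, then the two premice
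are $\ins$-comparable. In particular, they are so if both have strategies.
\item\label{it:Qex} Let $P'$ be the last model of a normal tree on a projecting
premouse. Suppose that $\delta\leq\OR^{P'}$ bounds the indices of the extenders
used and $P'|\delta$ has no largest cardinal. Then some $Q\ins P'$ is a
Q-structure for $P'|\delta$.
\item\label{it:Quniq} Two $\ins$-comparable Q-structures for the same premouse
are equal. If $\Tt$ is a normal tree of limit length on a projecting premouse
and $Q$ is a Q-structure for $M(\Tt)$, then at most one cofinal branch $b$ has
$Q\ins M^\Tt_b$.
\end{enumerate}
\end{fact}

\subsection{Bounded families}

From now on fix an $\om$-standard $\beta$. Write $\Sb_\alpha=\Ss_\alpha(\RR)$
and $\Sb=\Sb_\beta$. Formulas of the $L(\RR)$ language are interpreted in
$\Sb$, and \emph{true} means true there. Fix an increasing sequence
$\langle\beta_k\rangle_{k<\om}$ cofinal in $\beta$, and put $X_k=\Sb_{\beta_k}$.
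Every member of $\Sb$ is a subset of some $X_k$.

Since $\beta$ begins a gap, there is a partial surjection $h:\RR\to\Sb$ which
is $\Sigma_1$ without parameters \cite{scales}. By diagonalization, the set of
true $\Sigma_1$ statements about reals is therefore not in $\Sb$.

\begin{dfn}
A family of premice is \emph{bounded} iff there is $X\in\Sb$ such that each
member of the family has a strategy belonging to $X$.
\end{dfn}

\begin{rem}\label{rem:bounded}
We will transfer strategies in three ways: to initial segments, between
$Q/\delta$, $Q[u]$ and $Q[g]$, and from $i(Q)/i(\delta)$ back to $Q/\delta$ by
copying along an iteration map $i$. Each transfer is defined from the given
strategy and a real, by a fixed formula whose quantifiers range over $\RR$. As
$\Sb$ is rudimentarily closed and $\RR\in\Sb$, the set of all transfers of
members of a given $X\in\Sb$ is again in $\Sb$. So these operations preserve
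boundedness.
\end{rem}

Fact \ref{fact:witness} gives no bound on the strategies of witnesses as the
base of the premouse varies. We get one by allowing witnesses in collapse
extensions. For $\Sigma_1$ formulas $\varphi$, let $\varphi_e(z)$ say that
$\varphi$ holds of the real $e(z)$ defined from $z$ by the $e$th arithmetic
formula.

\begin{dfn}
Let $N$ be an $a$-premouse, $x\in\RR\cap\Jj(a)$, and $\varphi$ be $\Sigma_1$.
Then $N$ \emph{certifies} $\varphi(x)$ iff there are $C\pins N$ satisfying
$\ZF^-$, a strong cutpoint $\delta<\OR^C$ of $C$, and $e<\om$, such that some
condition in $\CC_\delta$ forces over $C$:
\begin{quote}
for some $z$ arithmetically equivalent to $z_g$, we have $e(z)=x$, and $C[g]$,
as a $z$-premouse, satisfies $(\varphi_e)^*$.
\end{quote}
\end{dfn}

\begin{lem}\label{lem:cert}
\leavevmode
\begin{enumerate}
\item\label{it:sound} If $N$ certifies $\varphi(x)$ and has a strategy in $\Sb$,
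then $\varphi(x)$ is true.
\item\label{it:hard} For each $k$ there is a true $\varphi(x)$ which is
certified by no premouse with a strategy in $X_k$.
\item\label{it:unif} Let $\varphi(x)$ be true. Apart from a bounded family,
every projecting mouse, over any $a$ with $x\in\Jj(a)$, has infinitely many
projecting segments which certify $\varphi(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{it:sound} follows from Fact \ref{fact:witness}, applied to $C[g]$. For
part \ref{it:hard}, the statements certified by premice with strategies in
$X_k$ form a set in $\Sb$. They are all true, so they cannot include all true
ones.

Part \ref{it:unif}: Let $A_k$ be the set of reals $z$ for which there are $e$
with $e(z)=x$ and a projecting $z$-premouse $W$, with a strategy in $X_k$,
having a $\varphi_e(z)$-prewitness as a proper segment. By Fact
\ref{fact:witness}, every $z\geq_Tx$ is in some $A_k$. So some $A_k$ is cofinal
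in the Turing degrees. By Martin's cone theorem, fix $t$ such that every degree
above $t$ meets this $A_k$.

Let $N$ be a projecting mouse for which the conclusion fails. Let $\Tt$ be a
normal tree of limit length by its strategy, and suppose that the Q-structure
$Q$ given by the correct branch is non-trivial. Let $\delta=\delta(\Tt)$.
Iterate the rung $(Q,\delta)$ to $(Q',\delta')$, making $t$ generic at
$\delta'$. Choose a $Q'$-generic $g\sub\CC_{\delta'}$ with $t$ arithmetic in
$z_g$, and then $z\in A_k$ with $z\equiv_Tz_g\oplus t$. Let $W$ witness that
$z\in A_k$. The projecting $z$-premice $W$ and $Q'[g]$ are $\ins$-comparable.

Suppose $W\pins Q'[g]$. Then $Q'$ certifies $\varphi(x)$, by a segment whose
satisfaction relation is in $Q'$. By Fact \ref{fact:mice}\ref{it:refl},
$Q'|\kappa$ certifies $\varphi(x)$, where $\kappa=|a|^{+Q'}$. The projecting
segments of $Q'|\kappa$ are cofinal in it, and by Fact
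\ref{fact:mice}\ref{it:agree} they are segments of $N$. This contradicts the
choice of $N$.

So $Q'[g]\ins W$. By Remark \ref{rem:bounded}, $Q/\delta$ has a strategy in a
set $X\in\Sb$ which does not depend on $N$ or $\Tt$. By Fact \ref{fact:Q}, the
strategy of $N$ is therefore: choose the cofinal branch whose Q-structure is
trivial or has a strategy in $X$ above $\delta(\Tt)$. This defines it uniformly
from $X$ and a code for $N$, using real quantifiers. So the mice $N$ in
question form a bounded family.
\end{proof}

\subsection{Ladders}

\begin{dfn}
A mouse $K$ is a \emph{ladder} iff for every $\eta<\OR^K$, the family
\[ \{Q/\delta\mid(Q,\delta)\text{ is a rung of }K\text{ and }\delta>\eta\} \]
is unbounded. An \emph{$m$-ladder} is a ladder with at least $m$ Woodin
cardinals. It is \emph{minimal} iff none of its proper descendants is an
$m$-ladder. A mouse is \emph{$m$-ladder-free} iff none of its descendants is an
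$m$-ladder.
\end{dfn}

A ladder has no largest cardinal. We iterate ladders at degree $0$, so
non-dropping iteration maps are cofinal and $\Sigma_1$-elementary.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item\label{it:min} Every $m$-ladder has a descendant which is a minimal
$m$-ladder.
\item\label{it:iter} A non-dropping iterate of a minimal $m$-ladder is a minimal
$m$-ladder.
\item\label{it:ext} If $P$ is a minimal $(m+1)$-ladder with least Woodin
$\delta$, and $g\sub\CC_\delta$ is $P$-generic, then $P[g]$ is a minimal
$m$-ladder.
\item\label{it:free} If $(Q,\delta)$ is a rung and $Q$ is
$(m+1)$-ladder-free, then $Q/\delta$ is $m$-ladder-free.
\end{enumerate}
\end{lem}
\begin{proof}
Part \ref{it:min} follows from $\DC$ and Fact \ref{fact:mice}\ref{it:wf}. For
part \ref{it:iter}, the iteration map is cofinal and preserves rungs and Woodin
cardinals. It sends an unbounded family of rungs to an unbounded family, since
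strategies pull back. Proper descendants of the iterate are proper descendants
of the original mouse.

For parts \ref{it:ext} and \ref{it:free}, let $K$ be a descendant of $P$, or of
$Q$, formed above $\delta$ and of height $>\delta$. Then $\delta$ is still
Woodin in $K$. By Remark \ref{rem:bounded}, $K$ is a ladder iff $K[g]$,
respectively $K/\delta$, is one. The Woodin cardinals of the latter are those of
$K$ above $\delta$. Both parts follow.
\end{proof}

The definition of ladder gives only a lower bound on the complexity of the
rungs. Minimality provides the upper bound:

\begin{lem}\label{lem:upper}
Let $(Q,\delta)$ be a rung such that $Q$ is a mouse and $Q/\delta$ has no
strategy in $\Sb$. Then some proper descendant of $Q$ is a ladder.
\end{lem}
\begin{proof}
For each $k$ choose $\varphi^k(x_k)$ as in Lemma \ref{lem:cert}\ref{it:hard},
and let $u$ be the real with $(u)_k=x_k$ for all $k$. Iterate to make $u$
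generic at the image of $\delta$. Since strategies pull back, the hypothesis
still holds of the iterate. So we may assume that $u\sats\Ax^Q_{\delta\eta}$ for
some $\eta$. We show that $Q|\delta$ is a ladder.

Fix $\gamma\in(\eta,\delta)$ and $k<\om$. As $Q[u]$ has no strategy in $\Sb$,
Lemma \ref{lem:cert}\ref{it:unif} gives a rung $(R,\delta)$ of $Q$, with
infinitely many levels of $Q$ above it, such that $R[u]$ certifies
$\varphi^k((u)_k)$. This is forced over $R$ by some condition $p\in Q|\delta$
with $u\sats p$. Since $\delta$ is inaccessible in $Q$, there is a $Q$-cardinal
$\delta_k\in(\gamma,\delta)$ such that $p\in Q|\delta_k$ and the elementary hull
of $\delta_k\cup\{\delta\}$ in $R$ meets $\delta$ in $\delta_k$. Let $R_k$ be
the transitive collapse of this hull. Then $\rho_\om^{R_k}=\delta_k$, so by
Fact \ref{fact:mice}\ref{it:cond}, $(R_k,\delta_k)$ is a rung of $Q|\delta$.

The axioms in $\Ax^{R_k}_{\delta_k\eta}$ are among those in
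$\Ax^Q_{\delta\eta}$, so $u$ is generic over $R_k$. Since $u\sats p$,
elementarity gives that $R_k[u]$ certifies $\varphi^k(x_k)$. Hence $R_k[u]$ has
no strategy in $X_k$. So $\{R_k[u]\mid k<\om\}$ is unbounded, and therefore so
is $\{R_k/\delta_k\mid k<\om\}$.
\end{proof}

\subsection{Ladders contain $\OD_{\beta2}$}

Fix a $\Pi_1$ formula $\psi(u)$. For a rung $(Q,\delta)$ and $\eta<\delta$,
there is an $\infty$-formula $\Phi^Q_{\delta\eta}$ such that
\[ u\sats\Phi^Q_{\delta\eta}\iff u\sats\Ax^Q_{\delta\eta}
 \text{ and }Q[u]\text{ does not certify }\neg\psi(u). \]
Namely, conjoin $\Ax^Q_{\delta\eta}$ with $\neg p$ for each condition $p$ which
forces, over some $\ZF^-$ model $C\pins Q$, that $C[u]$ witnesses the
certification. This formula is uniformly definable over $Q$ from $\delta,\eta$,
and belongs to every premouse having $Q$ as a proper segment.

\begin{dfn}\label{dfn:ref}
For premice $P\sats\ZF^-$ we define the set $\Rf(P)$ of $\infty$-formulas
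\emph{refuted} by $P$, by recursion on initial segments. For any premouse $P$,
write
\[ \Rf^<(P)=\bigcup\{\Rf(P')\mid P'\pins P\text{ and }P'\sats\ZF^-\}. \]
Put $\chi\in\Rf(P)$ iff there are a rung $(Q,\delta)$ of $P$, an $\eta<\delta$
with $\chi\in P|\eta$, and a set $D\in P$, such that
\[ D\sub\Rf^<(P)\quad\text{and}\quad
 \chi\wedge\Phi^Q_{\delta\eta}\text{ implies }\bigvee D. \]
\end{dfn}

Here $D$ may be empty. The recursion can be carried out in any $P\sats\ZF^-$,
so $\Rf(P)$ and $\Rf^<(P)$ are uniformly definable over such $P$. If $K$ is a
ladder then $\Rf^<(K)$ is $\Sigma_1$ over $K$. So for each successor cardinal
$\lambda$ of $K$, Fact \ref{fact:mice}\ref{it:refl} gives
\begin{equation}\label{eqn:local}
 \Rf^<(K)\cap(K|\lambda)=\Rf^<(K|\lambda).
\end{equation}

\begin{lem}\label{lem:core}
Let $K$ be a minimal $0$-ladder and $\chi\in K$ an $\infty$-formula. Then
$\chi\notin\Rf^<(K)$ iff there is a real $u$ such that $u\sats\chi$ and
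$\psi(u)$ is true.
\end{lem}
\begin{proof}
($\Leftarrow$) Fix such a $u$. Suppose that $P\sats\ZF^-$ is a descendant of $K$
and that $u$ satisfies some $\theta\in\Rf(P)$, as witnessed by
$Q,\delta,\eta,D$. By Fact \ref{fact:gen}, let $i:P\to P'$ be an iteration above
$\eta$ with $u\sats i(\Ax^Q_{\delta\eta})$. It is fully elementary, and
$i(\theta)=\theta$. By Lemma \ref{lem:upper} and the minimality of $K$,
$i(Q)/i(\delta)$ has a strategy in $\Sb$. So $i(Q)[u]$ does not certify the
false statement $\neg\psi(u)$. Thus
$u\sats\theta\wedge i(\Phi^Q_{\delta\eta})$, and $u$ satisfies a member of
$i(D)$. That member is refuted by a proper segment of $P'$.

So our supposition about $P$ also holds of a proper descendant of $P$. If
$\chi\in\Rf^<(K)$, we can repeat this forever, contradicting Fact
\ref{fact:mice}\ref{it:wf}.

($\Rightarrow$) Call an $\infty$-formula in $K$ \emph{good} iff it is not in
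$\Rf^<(K)$. Good formulas are satisfiable, as otherwise $D=\emptyset$ would
refute them.

\begin{clm}
Let $(Q,\delta)$ be a rung of $K$, let $\eta<\delta$, and let $\theta\in K|\eta$
be good. For each set $B\in K$ of $\infty$-formulas, the following set has a
good member:
\[ D=\big\{\theta\wedge\Phi^Q_{\delta\eta}\wedge\theta'\bigm|
 \theta'\in B\cup\{\neg\textstyle\bigvee B\}\big\}. \]
\end{clm}
\begin{proof}
Take a successor cardinal $\lambda$ of $K$ with $Q,D\in K|\lambda$. Clearly
$\theta\wedge\Phi^Q_{\delta\eta}$ implies $\bigvee D$. If $D$ had no good
member, then $D\sub\Rf^<(K|\lambda)$ by (\ref{eqn:local}), and so
$\theta\in\Rf(K|\lambda)$.
\end{proof}

Enumerate the sets of $\infty$-formulas in $K$ as $\langle B_k\rangle_{k<\om}$.
Let $\chi_0=\chi$. Given a good $\chi_k$, choose $\eta_k$ with
$\chi_k\in K|\eta_k$, and a rung $(Q_k,\delta_k)$ of $K$ with $\delta_k>\eta_k$
such that $Q_k/\delta_k$ has no strategy in $X_k$. Let $\chi_{k+1}$ be a good
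formula given by the Claim for these objects and $B_k$.

The $\chi_k$ are satisfiable and each implies the previous ones. For every
$B\in K$ as above, some $\chi_k$ implies a member of $B$ or implies
$\neg\bigvee B$. In particular, each $\infty$-formula in $K$ is decided by some
$\chi_k$. Let $u$ be the set of $j$ such that some $\chi_k$ implies the atom
``$j\in u$''. By induction on $\theta\in K$, we have $u\sats\theta$ iff some
$\chi_k$ implies $\theta$.

So $u$ satisfies $\chi$ and every $\Phi^{Q_k}_{\delta_k\eta_k}$. The mice
$Q_k[u]$ are projecting, they form an unbounded family, and none of them
certifies $\neg\psi(u)$. By Lemma \ref{lem:cert}\ref{it:unif}, $\psi(u)$ is
true.
\end{proof}

To handle quantifiers over $\Sb$, write ``$h(v)=Y$'' as $\exists Z\,H(Z,v,Y)$
with $H$ bounded. Say that $\alpha<\beta$ \emph{verifies} $v$ iff $H(Z,v,Y)$
holds for some $Y,Z\in\Sb_\alpha$. Let $h_\alpha(v)=h(v)$ if $\alpha$ verifies
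$v$, and $h_\alpha(v)=\emptyset$ otherwise. Then $(\alpha,v)\mapsto h_\alpha(v)$
is a total $\Sigma_1$ function on $\beta\times\RR$.

We also note that if $b$ belongs to a premouse $P\sats\ZF^-$, then ``$u$ codes
$b$'' is expressed by an $\infty$-formula in $P$. It is built by
$\in$-recursion, like a Scott sentence. The same holds of ``$u\in\WO_\xi$'' for
$\xi<\OR^P$.

\begin{lem}\label{lem:capture0}
If $K$ is a $0$-ladder then $\OD_{\beta2}\sub K$.
\end{lem}
\begin{proof}
Let $y,\sigma,\xi$ be as in (\ref{eqn:y}), where $\sigma$ is
$\exists Y\,\tau(Y,z,w)$ and $\tau$ is $\Pi_1$. By Fact
\ref{fact:mice}\ref{it:agree}, it suffices to find $y$ in a descendant of $K$.
So by Lemma \ref{lem:basic} we may assume that $K$ is minimal and, after
iterating its least measurable $\xi+1$ times, that $\xi<\OR^K$.

Fix $w_0\in\WO_\xi$, a real $v_0$ and $\alpha_0<\beta$ such that $\alpha_0$
verifies $v_0$ and $\tau(h(v_0),y,w_0)$ is true. Take a rung $(Q,\delta)$ of $K$
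such that $Q/\delta$ has no strategy in $\Sb_{\alpha_0}$. By Lemma
\ref{lem:upper} it has one in $\Sb$. So the least $\alpha$ for which it has one
in $\Sb_\alpha$ lies in $(\alpha_0,\beta)$. For $u=(q,z,w,v)$, let $\psi(u)$ be
the $\Pi_1$ statement:
\begin{quote}
for all $\alpha,Y$, if $\alpha$ is least such that the premouse coded by $q$ has
a strategy in $\Sb_\alpha$, and $Y=h_\alpha(v)$, then $\tau(Y,z,w)$.
\end{quote}
Let $\chi_k$ be the $\infty$-formula saying that $q$ codes $Q/\delta$,
$w\in\WO_\xi$ and $k\in z$. If $u\sats\chi_k$ and $\psi(u)$ is true, then
$\sigma(z,w)$ is true, so $k\in z=y$. Conversely, if $k\in y$ and $q$ codes
$Q/\delta$, then $(q,y,w_0,v_0)$ is such a $u$.

Take a successor cardinal $\lambda$ of $K$ with
$\langle\chi_k\rangle_{k<\om}\in K|\lambda$. By Lemma \ref{lem:core} for this
$\psi$, and (\ref{eqn:local}), we have
$y=\{k\mid\chi_k\notin\Rf^<(K|\lambda)\}\in K$.
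\end{proof}

\subsection{Ladders with $m$ Woodins contain $\OD_{\beta,m+2}$}

\begin{dfn}
Call $\lambda$ \emph{$m$-large} in an $m$-ladder $K$ iff it is a successor
cardinal of $K$ above the first $m$ Woodins of $K$. A formula $\vartheta$
\emph{decides $A\sub\RR$ at level $m$} iff for every minimal $m$-ladder $K$,
over any base, every $\lambda$ which is $m$-large in $K$, and every
$u\in\RR\cap K$,
\[ u\in A\iff K|\lambda\sats\vartheta(u). \]
\end{dfn}

The relations decided at level $m$ are closed under Boolean combinations,
recursive substitutions and number quantifiers.

\begin{lem}\label{lem:step}
Let $\vartheta$ decide $A$ at level $m$. Let $P$ be a minimal $(m+1)$-ladder
with least Woodin $\delta$, let $\lambda$ be $(m+1)$-large in $P$, and let
$\chi\in P|\delta$ be an $\infty$-formula. Then some member of $A$ satisfies
$\chi$ iff
\[ P|\lambda\sats\text{``some condition in $\CC_\delta$ forces }
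 \exists^\RR u\,[\vartheta(u)\wedge u\sats\chi]\text{''}. \]
\end{lem}
\begin{proof}
If there is such a condition, take a $P$-generic $g$ containing it. By Lemma
\ref{lem:basic}\ref{it:ext}, $P[g]$ is a minimal $m$-ladder, so the resulting
$u$ is in $A$.

Conversely, let $u\in A$ satisfy $\chi$. Let $i:P\to P'$ make $u$ generic at
$i(\delta)$, with critical points high enough that $i(\chi)=\chi$. Choose a
$P'$-generic $g\sub\CC_{i(\delta)}$ with $u\in P'[g]$. By Lemma \ref{lem:basic},
$P'[g]$ is a minimal $m$-ladder, so $P'[g]|i(\lambda)\sats\vartheta(u)$. The
displayed statement therefore holds in $P'|i(\lambda)$, and by elementarity in
$P|\lambda$.
\end{proof}

\begin{lem}\label{lem:decide}
All $\Sigma^\RR_{m+2}$ relations and all $\Sigma_1$ relations on $\RR$ are
decided at level $m$.
\end{lem}
\begin{proof}
Consider the relation $\exists^\RR v\,A(x,v)$, where $A$ is $\Pi^\RR_{m+1}$. It
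holds of $x$ iff some member of $A$ satisfies the $\infty$-formula ``the first
coordinate of $u$ is $x$''. If $m=0$, apply Lemma \ref{lem:core} and
(\ref{eqn:local}). If $m>0$, then $A$ is decided at level $m-1$ by induction,
and we apply Lemma \ref{lem:step}. Finally, dummy quantifiers turn a $\Sigma_1$
formula or its negation, depending on the parity of $m$, into a
$\Sigma^\RR_{m+2}$ formula.
\end{proof}

\begin{lem}\label{lem:capture}
If $K$ is an $m$-ladder then $\OD_{\beta,m+2}\sub K$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:capture0}, we may assume that $m>0$. Let $y,\sigma,\xi$ be as
in (\ref{eqn:y}), with $\sigma$ a $\Sigma_{m+2}$ formula. As before, we may
assume that $K$ is minimal and that $\xi$ is below its least Woodin $\delta$.

Call a real $c$ \emph{cofinal} iff each $(c)_k$ is verified by some
$\alpha<\beta$, but no single $\alpha<\beta$ verifies all of them. Such reals
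exist: take $h((c)_k)\notin X_k$ for each $k$. The first requirement is
$\forall^\om\Sigma_1$ and the second is $\Pi_1$, so cofinality is decided at
level $m-1$.

Put $f_c(k,v)=h_\alpha(v)$, for the least $\alpha$ verifying $(c)_k$. For
cofinal $c$, this is a total function from $\om\times\RR$ onto $\Sb$, and it is
$\Sigma_1$ uniformly in $c$. Use $f_c$ to replace the first $m+1$ quantifiers of
$\sigma$ by real quantifiers. The remaining matrix is $\Sigma_1$ or $\Pi_1$, and
stays so when a total $\Sigma_1$ function is substituted into it. We obtain a
$\Pi^\RR_{m+1}$ formula $\tau$ such that for all cofinal $c$ and all reals $z,w$,
\[ \sigma(z,w)\iff\exists^\RR v\,\tau(c,z,w,v). \]

By Lemma \ref{lem:decide}, the set
$A=\{(c,z,w,v)\mid c\text{ is cofinal and }\tau(c,z,w,v)\}$ is decided at level
$m-1$. Let $\chi_k\in K|\delta$ say that $w\in\WO_\xi$ and $k\in z$. Then
$k\in y$ iff some member of $A$ satisfies $\chi_k$. By Lemma \ref{lem:step}, $y$
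is definable from parameters over a proper segment of $K$, so $y\in K$.
\end{proof}

\subsection{The mouse set theorem}

It remains to see that ladder-free mice are simply definable.

\begin{dfn}
Let $P$ be a projecting premouse. A \emph{test} on $P$ consists of a countable
putative normal tree $\Uu$ on $P$ and, for each limit $\lambda\leq\lh(\Uu)$, a
Q-structure $Q_\lambda$ for $M(\Uu\rest\lambda)$, with
$Q_\lambda\ins M^\Uu_\lambda$ when $\lambda<\lh(\Uu)$. Its \emph{guides} are the
premice $Q_\lambda/\delta(\Uu\rest\lambda)$, for non-trivial $Q_\lambda$. We say
that $P$ \emph{passes} the test iff either $\Uu$ has a wellfounded last model,
or $\Uu$ has limit length and a cofinal branch $b$ with
$Q_{\lh(\Uu)}\ins M^\Uu_b$.

Call $P$ \emph{$\Pi_1$-iterable} iff it passes every test whose guides form a
bounded family. For $n\geq1$, call $P$ \emph{$\Pi_{n+1}$-iterable} iff it passes
every test whose guides are all $\Pi_n$-iterable.
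\end{dfn}

Being a test and passing it are projective in the codes, and ``every guide has
a strategy in $X$'' is a bounded formula. So $\Pi_1$-iterability is $\Pi_1$ over
$\Sb$. By induction, $\Pi_n$-iterability is $\Pi^\RR_n$.

\begin{lem}\label{lem:unique}
Let $P$ be a projecting, $m$-ladder-free $a$-mouse. Then:
\begin{enumerate}
\item\label{it:passes} $P$ is $\Pi_{m+1}$-iterable.
\item\label{it:lined} Every projecting $\Pi_{m+1}$-iterable $a$-premouse $P'$ is
$\ins$-comparable with $P$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $m$, for all $a$ at once. First let $(Q,\delta)$ be a rung
with $Q$ a descendant of $P$. Then:
\begin{itemize}
\item[$(*)$] If $m=0$, then $Q/\delta$ has a strategy in $\Sb$, by Lemma
\ref{lem:upper}. If $m>0$, then $Q/\delta$ is $(m-1)$-ladder-free by Lemma
\ref{lem:basic}\ref{it:free}, and so it is $\Pi_m$-iterable by induction.
\end{itemize}

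Part \ref{it:passes}: Take a test $(\Uu,\langle Q_\lambda\rangle)$ of the kind
in the definition of $\Pi_{m+1}$-iterability. Let $\lambda\leq\lh(\Uu)$ be a
limit such that $\Uu\rest\lambda$ follows the strategy of $P$. Let $b$ be the
branch chosen by that strategy, and $Q\ins M^{\Uu\rest\lambda}_b$ its
Q-structure. Then $Q$ and $Q_\lambda$ are $\ins$-comparable. This is clear if
either is trivial. Otherwise it follows from Fact \ref{fact:Q}\ref{it:comp} if
$m=0$, and from $(*)$ and the inductive part \ref{it:lined} if $m>0$. By Fact
\ref{fact:Q}\ref{it:Quniq}, $Q=Q_\lambda$, and $b=[0,\lambda)_\Uu$ if
$\lambda<\lh(\Uu)$. So $\Uu$ follows the strategy throughout, and $P$ passes
the test.

Part \ref{it:lined}: Compare $P$ with $P'$, forming padded trees $\Tt$ and
$\Uu$, with $\Tt$ following the strategy of $P$. Call a limit stage $\lambda$
\emph{relevant} iff $\Uu$ uses extenders cofinally below $\lambda$. At such a
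stage put $\delta_\lambda=\delta(\Uu\rest\lambda)$. By Fact
\ref{fact:Q}\ref{it:Qex}, there is a Q-structure $Q_\lambda\ins M^\Tt_\lambda$
for $M(\Uu\rest\lambda)=M^\Tt_\lambda|\delta_\lambda$. We continue $\Uu$ with
the unique branch $b$ such that $Q_\lambda\ins M^{\Uu\rest\lambda}_b$.

At each countable stage, the part of $\Uu$ built so far, without its padding,
forms a test with these Q-structures. It suffices to show that $P'$ passes all
these tests. For then the required branches exist and the models are
wellfounded, so Fact \ref{fact:Q}\ref{it:comp} applies. If $m>0$, then $P'$
passes them by $(*)$.

So let $m=0$. We must see that the guides stay bounded. Otherwise let $\lambda$
be the first stage at which the family of guides from relevant stages
$\mu\leq\lambda$ is unbounded. By $(*)$, each single guide has a strategy in
$\Sb$, and the union of two bounded families is bounded. So $\lambda$ is a limit
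of relevant stages, and for each $\mu_0<\lambda$ the guides from stages in
$(\mu_0,\lambda)$ are unbounded.

Let $K=M(\Uu\rest\lambda)$. Since $K\ins M^\Tt_\lambda$, it is a descendant of
$P$. Let $\mu<\lambda$ be relevant. Then $Q_\mu$ is a segment of both
$M^\Tt_\mu$ and $M^\Uu_\mu$, so all later disagreements are indexed above it,
and $Q_\mu\pins K$. Also $\delta_\mu$ is a cardinal of $K$, being a limit of
indices of extenders used in $\Uu$. So if $Q_\mu$ is non-trivial,
$(Q_\mu,\delta_\mu)$ is a rung of $K$. The $\delta_\mu$ are cofinal in $\OR^K$,
so $K$ is a ladder. This contradicts that $P$ is $0$-ladder-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
For $n=1$ the two sets agree by definition, and Fact \ref{fact:woodin} applies.
Let $n=m+2$, and let $\Nn$ be the set of projecting premice over $\emptyset$
which can be equipped as $m$-ladder-free mice. They are wellordered by $\ins$
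and determined by their theories, so $\Nn$ is countable by $\AD$. Let $M$ be the
passive premouse which is the union of the $\Jj(N)$, for $N\in\Nn$.

Every extender of $M$ is on the sequence of some $N\in\Nn$, so $M$ is
$\om$-small. If a normal tree on $M$ begins with an extender of $N$, then since
$N$ projects to $\om$, it drops at once and is a tree on $N$. So the unique
strategies of the members of $\Nn$ make $M$ $(0,\om_1+1)$-iterable. We finish by
showing that
\[ \OD_{\beta n}\sub\RR\cap M\sub\OD^\RR_{\beta n}. \]

Let $y\in\OD_{\beta n}$. We may assume that $y$ is infinite, since
$V_\om\sub M$. The ordinal $\beta+\om$ is also $\om$-standard and
$y\in\OD_{\beta+\om,1}$. So by Fact \ref{fact:woodin}, there is a projecting
mouse $N$ with $y\in\Jj(N)\setminus N$. No descendant of $N$ contains $y$, so by
Lemma \ref{lem:capture}, none is an $m$-ladder. Hence $N\in\Nn$ and $y\in M$.

Now let $y\in\RR\cap\Jj(N)$, where $N\in\Nn$. Since $N$ is pointwise definable,
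some formula $\vartheta$ defines $y$ over $N$ without parameters. Let
$\xi=\OR^N$. By Lemma \ref{lem:unique}, $N$ is the only projecting
$\Pi_{m+1}$-iterable premouse over $\emptyset$ of height $\xi$. So for all
$w\in\WO_\xi$ and $z\in\RR$, we have $z=y$ iff
\begin{quote}
some real codes a projecting $\Pi_{m+1}$-iterable premouse over $\emptyset$,
whose height is the ordertype of $w$, and over which $\vartheta$ defines $z$.
\end{quote}
This statement is $\Sigma^\RR_{m+2}$, so $y\in\OD^\RR_{\beta n}$.
\end{proof}

\end{document}
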